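\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\title{A short proof of the analyticity theorem and of the Hadamard formula for poly-harmonic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} Buoso and Lamberti proved that the symmetric functions of the eigenvalues of Dirichlet and buckling-type problems for poly-harmonic operators depend analytically on the domain, and found their differentials. We give a short proof of their theorem under the same assumptions. The Hadamard formula is obtained without differentiating the operator: when the domain shrinks, an orthogonality identity reduces the first variation to the energy of the eigenfunction in the region removed. The same argument covers all orders. The criticality of balls under volume constraint follows.

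\section{Introduction}

Given integers $0\le m<n$ and a bounded open set $D\subset\R^N$ with outer unit normal $\nu$, this paper concerns the problem
\begin{equation}\label{classic}
\left\{
\begin{array}{ll}
(-\Delta)^n v=\lambda (-\Delta )^mv, & {\rm in}\ D,\vspace{2mm}\\
v=\frac{\partial v}{\partial \nu}=\dots =\frac{\partial^{n-1} v}{\partial \nu^{n-1}}=0, & {\rm on }\ \partial D.
\end{array}\right.
\end{equation}
The fixed membrane, the clamped plate and the buckled plate correspond to $(n,m)=(1,0)$, $(2,0)$ and $(2,1)$.

A multiple eigenvalue may split when $D$ is deformed, and is then not differentiable in general. Lamberti and Lanza de Cristoforis \cite{lala,lalcri} showed for the Laplacian that the elementary symmetric functions of the splitting eigenvalues are nevertheless analytic, and that balls are critical for them at fixed volume. Buoso and Lamberti \cite{bl} extended this to all problems (\ref{classic}) and computed the differentials. Their main result is Theorem~\ref{mainthm} below.

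The proof in \cite{bl} has two ingredients. One is an abstract theorem from \cite{lala} on compact operators which are self-adjoint for a variable scalar product. The other is a formula for the differential of the pull-back of $\Delta^n$. This is derived from the corresponding formula for $\Delta$ by repeated integrations by parts and a telescopic sum, with separate computations for even and odd $n$. The later treatments that we know either follow this scheme or quote its outcome, see e.g., \cite{buoso,blsurvey,ley}.

Our aim is to prove the theorem without either ingredient. The main simplification concerns the second. Let $v$ be an eigenfunction with eigenvalue $\lambda$, and let $\E(w)=|\nabla^nw|^2-\lambda|\nabla^mw|^2$. By linearity it suffices to consider deformations $D_t$ which move the boundary inwards. The transplant $v_t$ of $v$ to $D_t$ is then a test function on $D$, and the equation for $v$ gives
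$$
\int_{D_t}\E(v_t)\,dy=\int_{D}\E(v_t-v)\,dy=\int_{D\setminus D_t}\E(v)\,dy+O(t^2).
$$
The last integral is taken over a thin layer along $\partial D$, and its first order term is the boundary integral in the Hadamard formula. No Green formula for $\Delta^n$ is needed, the parities of $n$ and $m$ play no role, and only $n+1$ derivatives of $v$ are used instead of $2n$. As for the first ingredient, we replace it by a direct argument with two Gram matrices.

The individual tools are known. Reduction to finite dimension by a Riesz projector is classical, see Kato~\cite{kato}. Analyticity is obtained by a finite-dimensional reduction in \cite{lala} too, and Dalla Riva, Lamberti, Luzzini and Musolino~\cite{dllm} prove the analyticity of the projector by the argument used below. The first equality displayed above is a standard identity in the error analysis of the Rayleigh-Ritz method, see Babu\v{s}ka and Osborn~\cite{babosb}. The closest idea that we know in domain perturbation is in Kozlov~\cite{kozlov}. There the shift of an eigenvalue under shrinking is expressed through the distance of the eigenfunctions from the smaller energy space, and for second order operators it is estimated by their energy in and near the removed set; see also Kozlov and Thim~\cite{kozthim}. What we add is the observation that this identity, applied to the transplanted eigenfunction, yields the exact differential for all problems (\ref{classic}) in a few lines.

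\section{Notation and preliminaries}

Let $D\subset\R^N$ be a bounded open set. We write $\nabla^kv$ for the tensor of all $N^k$ partial derivatives of order $k$ of $v$, and $W^{n,2}_0(D)$ for the closure of $C^\infty_c(D)$ in $W^{n,2}(D)$. The space $C^k_b(D)$ consists of the $C^k$ functions whose derivatives of order at most $k$ are bounded, and carries the corresponding supremum norm. For $0\le k\le n$ and $v,w\in W^{n,2}_0(D)$ we set
$$
\langle v,w\rangle_k=\int_D\nabla^kv\cdot\nabla^kw\,dy .
$$
By the Plancherel theorem, this equals $\int_D\Delta^sv\,\Delta^sw\,dy$ if $k=2s$ and $\int_D\nabla\Delta^sv\cdot\nabla\Delta^sw\,dy$ if $k=2s+1$, so these are the forms used in \cite{bl}. Problem (\ref{classic}) is understood in the weak sense: $v\in W^{n,2}_0(D)$ and
\begin{equation}\label{weak}
\langle v,w\rangle_n=\lambda\langle v,w\rangle_m,\qquad\forall\, w\in W^{n,2}_0(D).
\end{equation}
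By the Poincar\'e inequality and the Rellich theorem, $\langle\cdot,\cdot\rangle_n$ is an equivalent scalar product on $W^{n,2}_0(D)$, and $\langle\cdot,\cdot\rangle_m$ is a compact positive definite form. Hence there is a $\langle\cdot,\cdot\rangle_n$-orthonormal basis of eigenfunctions, with eigenvalues $0<\lambda_1[D]\le\lambda_2[D]\le\cdots\to\infty$ given by the min-max principle.

If $D$ is of class $C^1$, we use the following textbook facts. Every $f\in C^1_b(D)$ is Lipschitz continuous, with constant at most $c_D\|f\|_{C^1_b(D)}$, and so extends continuously to $\overline D$. Restrictions of functions in $C^\infty_c(\R^N)$ are dense in $W^{1,p}(D)$ for $1\le p<\infty$. The divergence theorem holds in $W^{1,1}(D)$, boundary values being traces. We also need the following

\begin{lem}\label{trace}
Let $D$ be of class $C^1$ and $v\in W^{n+1,2}(D)\cap W^{n,2}_0(D)$. Then $\nabla^mv=0$ and $|\nabla^nv|^2=(\partial^nv/\partial\nu^n)^2$ on $\partial D$.
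\end{lem}

{\bf Proof.} The derivatives of $v$ of order less than $n$ belong to $W^{2,2}(D)\cap W^{1,2}_0(D)$, which gives the first claim. If $f$ is in this space and $g$ is smooth, then
$$
\int_{\partial D}(\nu_i\partial_jf-\nu_j\partial_if)g\,d\sigma=\int_D(\partial_jf\,\partial_ig-\partial_if\,\partial_jg)\,dy=0,
$$
since the second integral vanishes for $f\in C^\infty_c(D)$. So $\nabla f$ is normal on $\partial D$. Thus the symmetric tensor $\nabla^nv$ vanishes there as soon as one of its arguments is tangent, that is, $\nabla^nv=(\partial^nv/\partial\nu^n)\,\nu\otimes\dots\otimes\nu$. \hfill $\Box$\\

Finally, as in \cite{bl}, we use the classical regularity theorem for the Dirichlet problem (Agmon~\cite[Thm.~9.8]{agmon}): {\it if $D$ is bounded and of class $C^{2n}$, $L$ is a strongly elliptic operator of order $2n$ with constant coefficients, $v\in W^{n,2}_0(D)$ and $Lv\in L^2(D)$, then $v\in W^{2n,2}(D)$.} With $L=(-\Delta)^n-\lambda(-\Delta)^m$, it shows that on such a set all solutions of (\ref{weak}) belong to $W^{n+1,2}(D)$.

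\section{Analyticity results}

Fix a bounded open set $\Omega\subset\R^N$ of class $C^1$. The admissible deformations form the set
$$
\A=\biggl\{\phi\in C^n_b(\Omega\,;\R^N):\ \inf_{x_1\ne x_2}\frac{|\phi(x_1)-\phi(x_2)|}{|x_1-x_2|}>0\biggr\}.
$$
It is open, because the $C^n_b$ norm controls the Lipschitz constant. If $\phi\in\A$, then $(\nabla\phi)^{-1}$ is bounded. By the inverse function theorem, $\phi(\Omega)$ is a bounded open set and $\phi^{-1}\in C^n_b(\phi(\Omega);\R^N)$. By the chain rule, $u\mapsto u\circ\phi^{-1}$ is an isomorphism of $H=W^{n,2}_0(\Omega)$ onto $W^{n,2}_0(\phi(\Omega))$.

We put $\lambda_j[\phi]=\lambda_j[\phi(\Omega)]$. For a finite nonempty set $F\subset\mathbb N$ and $h=1,\dots,|F|$, let
$$
\A_F=\{\phi\in\A:\ \lambda_j[\phi]\ne\lambda_l[\phi]\ \ \forall\, j\in F,\ l\notin F\},
$$
$$
\Lambda_{F,h}[\phi]=\sum_{\substack{j_1,\dots,j_h\in F\\ j_1<\dots<j_h}}\lambda_{j_1}[\phi]\cdots\lambda_{j_h}[\phi].
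$$

\begin{thm}[Buoso and Lamberti \cite{bl}]\label{mainthm}
The set $\A_F$ is open in $C^n_b(\Omega\,;\R^N)$, and each $\Lambda_{F,h}$ is real-analytic on $\A_F$.

Suppose further that $\tilde\phi\in\A_F$, that $\lambda_j[\tilde\phi]=\lambda$ for all $j\in F$, and that $D=\tilde\phi(\Omega)$ is of class $C^{2n}$. Let $\{v_l\}_{l\in F}$ be a $\langle\cdot,\cdot\rangle_n$-orthonormal basis of the eigenspace of $\lambda$ in $W^{n,2}_0(D)$. Then, for every $\psi\in C^n_b(\Omega\,;\R^N)$,
\begin{equation}\label{hadamard}
{\rm d}|_{\phi=\tilde\phi}\Lambda_{F,h}[\psi]=-\lambda^h\binom{|F|-1}{h-1}\sum_{l\in F}\int_{\partial D}\left(\frac{\partial^nv_l}{\partial\nu^n}\right)^2(\psi\circ\tilde\phi^{-1})\cdot\nu\,d\sigma .
\end{equation}
\end{thm}

To work in the fixed space $H$, we set $\nabla^k_\phi u=(\nabla^k(u\circ\phi^{-1}))\circ\phi$ and
$$
a_\phi(u,w)=\int_\Omega\nabla^n_\phi u\cdot\nabla^n_\phi w\,|\det\nabla\phi|\,dx,\qquad
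b_\phi(u,w)=\int_\Omega\nabla^m_\phi u\cdot\nabla^m_\phi w\,|\det\nabla\phi|\,dx .
$$
These are the forms in (\ref{weak}) on $\phi(\Omega)$, evaluated at $u\circ\phi^{-1}$ and $w\circ\phi^{-1}$. Define $T_\phi\in\mathcal L(H)$ by $a_\phi(T_\phi u,w)=b_\phi(u,w)$. Then $H$ has an $a_\phi$-orthonormal basis $\{e_j[\phi]\}_{j\in\mathbb N}$ of eigenvectors of $T_\phi$, with eigenvalues $\mu_j[\phi]=1/\lambda_j[\phi]$. No regularity of $e_j[\phi]$ in $\phi$ will be needed.

\begin{lem}\label{pull}
The operators $\nabla^k_\phi:H\to L^2(\Omega)^{N^k}$, $0\le k\le n$, the forms $a_\phi,b_\phi$ and the operator $T_\phi$ depend real-analytically on $\phi\in\A$, with respect to their norms.
\end{lem}

{\bf Proof.} Inversion is analytic on the invertible elements of a Banach algebra, so $\tau=(\nabla\phi)^{-1}$ is analytic with values in $C^{n-1}_b(\Omega\,;\R^{N\times N})$. Hence the operators $\sum_r\tau_{ri}\partial_r:W^{j,2}(\Omega)\to W^{j-1,2}(\Omega)$ are analytic in $\phi$ for $1\le j\le n$. By the chain rule, each component of $\nabla^k_\phi$ is a product of $k$ of them. Near any $\tilde\phi\in\A$ we have $|\det\nabla\phi|={\rm sgn}(\det\nabla\tilde\phi)\det\nabla\phi$, a polynomial in $\nabla\phi$. Therefore $a_\phi$ and $b_\phi$ are analytic. Viewing them as operators from $H$ to its dual, we conclude that $T_\phi=a_\phi^{-1}b_\phi$ is analytic too. \hfill $\Box$\\

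{\bf Proof of Theorem \ref{mainthm}.} By Lemma~\ref{pull} and the coercivity of $a_\phi$, the quotient $b_\phi(u,u)/a_\phi(u,u)$ is continuous in $\phi$, uniformly in $u\ne0$. By the min-max principle, each $\mu_j$ is continuous. The set $\A_F$ is defined by the finitely many inequalities $\mu_j>\mu_{j+1}$ in which exactly one of $j$, $j+1$ lies in $F$. So it is open.

Let $\tilde\phi\in\A_F$. Choose disjoint closed discs in $\mathbb C$, centred at the distinct numbers $\mu_j[\tilde\phi]$, $j\in F$, and containing no other point of the spectrum of $T_{\tilde\phi}$. Let $\gamma$ be their positively oriented boundary. For $\phi$ near $\tilde\phi$, the $\mu_j[\phi]$ with $j\in F$ lie inside $\gamma$ and the rest of the spectrum lies outside; by monotonicity, only the indices $j\le1+\max F$ have to be checked. Expanding $u\in H$ in the basis $e_j=e_j[\phi]$, we get
$$
P_\phi u:=\frac1{2\pi i}\int_\gamma(z-T_\phi)^{-1}u\,dz=\sum_{j\in F}a_\phi(u,e_j)\,e_j,
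$$
where the integral is computed in the complexification $H_{\mathbb C}$. The operator $P_\phi$ is analytic in $\phi$, since inversion is analytic in the Banach algebra $C(\gamma;\mathcal L(H_{\mathbb C}))$ and integration over $\gamma$ is linear and bounded.

Let $\{u_l\}_{l\in F}$ be an $a_{\tilde\phi}$-orthonormal basis of the range of $P_{\tilde\phi}$. Put $w_l=P_\phi u_l$ and consider the Gram matrices
$$
A[\phi]=\bigl(a_\phi(w_k,w_l)\bigr)_{k,l\in F},\qquad B[\phi]=\bigl(b_\phi(w_k,w_l)\bigr)_{k,l\in F}.
$$
They are analytic in $\phi$. Writing $w_l=\sum_{j\in F}C_{jl}e_j$, we have $A=C^tC$ and $B=C^t\,{\rm diag}(\mu_j[\phi])\,C$. Since $A[\tilde\phi]=I$, the matrix $C$ is invertible for $\phi$ near $\tilde\phi$. Thus the analytic matrix $M=B^{-1}A$ equals $C^{-1}\,{\rm diag}(\lambda_j[\phi])\,C$, and
\begin{equation}\label{char}
\det(I+sM[\phi])=1+\sum_{h=1}^{|F|}\Lambda_{F,h}[\phi]\,s^h,\qquad s\in\R .
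\end{equation}
This proves the analyticity of $\Lambda_{F,h}$.

Now let $\tilde\phi$, $\lambda$, $v_l$ be as in the second part of the statement, and take $u_l=v_l\circ\tilde\phi$. Keeping $\lambda$ fixed, set $q_\phi=a_\phi-\lambda b_\phi$, so that
$$
M-\lambda I=B^{-1}\bigl(q_\phi(w_k,w_l)\bigr)_{k,l\in F}.
$$
At $\phi=\tilde\phi$ we have $w_l=u_l$, $B^{-1}=M=\lambda I$ and $q_{\tilde\phi}(u_l,\cdot)=0$. Hence, when we differentiate at $\tilde\phi$, the terms containing the differentials of $B^{-1}$ and of the $w_l$ vanish, and ${\rm tr}\,{\rm d}M=\lambda\sum_{l\in F}{\rm d}\,q_\phi(u_l,u_l)$. The differential of the left-hand side of (\ref{char}) at $\tilde\phi$ is $s(1+s\lambda)^{|F|-1}\,{\rm tr}\,{\rm d}M$. Comparing the coefficients of $s^h$ gives
\begin{equation}\label{abstract}
{\rm d}|_{\phi=\tilde\phi}\Lambda_{F,h}=\lambda^h\binom{|F|-1}{h-1}\sum_{l\in F}{\rm d}|_{\phi=\tilde\phi}\,q_\phi(u_l,u_l).
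\end{equation}
Since $v_l\in W^{n+1,2}(D)$, formula (\ref{hadamard}) follows from (\ref{abstract}) and Theorem~\ref{layer} below. \hfill $\Box$\\

The $C^{2n}$ assumption was used only to obtain $v_l\in W^{n+1,2}(D)$. Thus (\ref{hadamard}) holds whenever $D$ is of class $C^1$ and the $v_l$ have this regularity. For the Laplacian, compare \cite[Thm.~4.5]{bcckm}.

\section{Isovolumetric perturbations}

For completeness we recover the two consequences of Theorem~\ref{mainthm} drawn in \cite{bl}. The argument is essentially the one given there, which goes back to \cite{lalcri}. Let $V[\phi]=\int_\Omega|\det\nabla\phi|\,dx$ be the volume of $\phi(\Omega)$. We call $\tilde\phi$ critical for $\Lambda_{F,h}$ at fixed volume if ${\rm d}|_{\phi=\tilde\phi}\Lambda_{F,h}$ vanishes on the kernel of ${\rm d}|_{\phi=\tilde\phi}V$.

\begin{thm}
Under all the assumptions of Theorem~\ref{mainthm}, $\tilde\phi$ is critical for $\Lambda_{F,h}$ at fixed volume if and only if $S=\sum_{l\in F}(\partial^nv_l/\partial\nu^n)^2$ is constant on $\partial D$. This is the case if $D$ is a ball.
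\end{thm}

{\bf Proof.} Criticality means that ${\rm d}|_{\phi=\tilde\phi}\Lambda_{F,h}$ is a multiple of ${\rm d}|_{\phi=\tilde\phi}V$. With $\zeta=\psi\circ\tilde\phi^{-1}$, we have ${\rm d}|_{\phi=\tilde\phi}V[\psi]=\int_D{\rm div}\,\zeta\,dy=\int_{\partial D}\zeta\cdot\nu\,d\sigma$. By (\ref{hadamard}), criticality is therefore equivalent to the existence of $c\in\R$ such that $\int_{\partial D}(S-c)\,\zeta\cdot\nu\,d\sigma=0$ for all $\zeta\in C^n_b(D;\R^N)$, that is, $S=c$.

Let $D$ be a ball centred at the origin and $R$ an orthogonal map. Then $\{v_l\circ R\}_{l\in F}$ is another orthonormal basis of the eigenspace, and $\sum_l|\nabla^nv_l|^2$ does not depend on the choice of such a basis. Since $|\nabla^n(v_l\circ R)|=|\nabla^nv_l|\circ R$, this sum is radial. By Lemma~\ref{trace}, its trace is $S$. \hfill $\Box$

\section{A formula for the differential of the energy}

It remains to compute the differentials on the right-hand side of (\ref{abstract}). We begin with the usual rule for differentiating an integral over a moving set (cf.\ Henrot and Pierre~\cite[Ch.~5]{hp}), in the case of an inward field.

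\begin{lem}\label{move}
Let $D$ be a bounded open set of class $C^1$, and let $\zeta\in C^1_b(D;\R^N)$ satisfy $\zeta\cdot\nu<0$ on $\partial D$. For small $t>0$, the map $\Phi_t(y)=y+t\zeta(y)$ is a diffeomorphism of $D$ onto an open set $D_t\subset D$. If $f\in W^{1,p}(D)$ with $1\le p<\infty$, then, as $t\to0^+$,
\begin{equation}\label{taylor}
f\circ\Phi_t=f+t\,\zeta\cdot\nabla f+o(t)\quad{\rm in}\ L^p(D),
\end{equation}
\begin{equation}\label{strip}
\int_{D\setminus D_t}f\,dy=-t\int_{\partial D}f\,\zeta\cdot\nu\,d\sigma+o(t).
\end{equation}
\end{lem}

{\bf Proof.} The map $\Phi_t$ is injective for small $t$, as $\zeta$ is Lipschitz, and $\det\nabla\Phi_t=1+t\,{\rm div}\,\zeta+O(t^2)$ uniformly. So it is a diffeomorphism. Suppose that $\Phi_{t_k}(y_k)\notin D$ for some $y_k\in D$ and $t_k\to0^+$. Along a subsequence, $y_k\to y\in\partial D$. Near $y$ we can write $D=\{\rho<0\}$, with $\rho$ of class $C^1$ and $\nabla\rho(y)=\nu(y)$. Then $0<t_k^{-1}\bigl(\rho(\Phi_{t_k}(y_k))-\rho(y_k)\bigr)\to\zeta(y)\cdot\nu(y)$, a contradiction.

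If $f$ is smooth on $\R^N$, then
$$
\frac{f\circ\Phi_t-f}t=\frac1t\int_0^t\zeta\cdot\bigl((\nabla f)\circ\Phi_s\bigr)\,ds .
$$
This tends uniformly to $\zeta\cdot\nabla f$. By a change of variables, its $L^p(D)$ norm is at most $c\|\nabla f\|_{L^p(D)}$, with $c$ independent of $t$ and $f$. So (\ref{taylor}) follows by density. Finally,
$$
\int_{D_t}f\,dy=\int_D(f\circ\Phi_t)\det\nabla\Phi_t\,dy=\int_Df\,dy+t\int_D{\rm div}(f\zeta)\,dy+o(t),
$$
and the divergence theorem gives (\ref{strip}). \hfill $\Box$

\begin{thm}\label{layer}
Let $\tilde\phi\in\A$ be such that $D=\tilde\phi(\Omega)$ is of class $C^1$. Let $v\in W^{n+1,2}(D)\cap W^{n,2}_0(D)$ solve (\ref{weak}), and set $u=v\circ\tilde\phi$ and $q_\phi=a_\phi-\lambda b_\phi$. Then, for all $\psi\in C^n_b(\Omega\,;\R^N)$ and $\zeta=\psi\circ\tilde\phi^{-1}$,
\begin{equation}\label{dq}
\bigl({\rm d}|_{\phi=\tilde\phi}\,q_\phi(u,u)\bigr)[\psi]=-\int_{\partial D}\left(\frac{\partial^nv}{\partial\nu^n}\right)^2\zeta\cdot\nu\,d\sigma .
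\end{equation}
\end{thm}

{\bf Proof.} The differential exists by Lemma~\ref{pull}, and both sides of (\ref{dq}) are linear in $\zeta\in C^n_b(D;\R^N)$. Approximating $-\nu$ uniformly, we find a polynomial field $\eta$ with $\eta\cdot\nu<0$ on $\partial D$. Writing $\zeta=(\zeta+c\eta)-c\eta$ with $c$ large, we see that we may assume $\zeta\cdot\nu<0$ on $\partial D$.

Let $\Phi_t$ and $D_t$ be as in Lemma~\ref{move}, so that $\tilde\phi+t\psi=\Phi_t\circ\tilde\phi$, and let $\E(w)=|\nabla^nw|^2-\lambda|\nabla^mw|^2$. The function $v_t=v\circ\Phi_t^{-1}\in W^{n,2}_0(D_t)$, extended by zero, belongs to $W^{n,2}_0(D)$. By (\ref{weak}) with $w=v_t$ and with $w=v$, we have $\int_D\E(v_t)\,dy=\int_D\E(v_t-v)\,dy$. Hence
\begin{equation}\label{key}
q_{\tilde\phi+t\psi}(u,u)=\int_D\E(v_t)\,dy=\int_{D\setminus D_t}\E(v)\,dy+\int_{D_t}\E(v_t-v)\,dy .
\end{equation}

The last integral is $O(t^2)$. Indeed, for $k=m,n$, we have in $L^2(D)$
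$$
(\nabla^kv_t)\circ\Phi_t=(\nabla^k_{\tilde\phi+t\psi}u)\circ\tilde\phi^{-1}=\nabla^kv+O(t),\qquad
(\nabla^kv)\circ\Phi_t=\nabla^kv+O(t),
$$
by Lemma~\ref{pull} and by (\ref{taylor}) respectively. Subtracting and changing variables, we get $\|\nabla^k(v_t-v)\|_{L^2(D_t)}=O(t)$.

Moreover, $\E(v)\in W^{1,1}(D)$, and its trace is $(\partial^nv/\partial\nu^n)^2$ by Lemma~\ref{trace}. Thus (\ref{strip}) and (\ref{key}) give
$$
q_{\tilde\phi+t\psi}(u,u)=-t\int_{\partial D}\left(\frac{\partial^nv}{\partial\nu^n}\right)^2\zeta\cdot\nu\,d\sigma+o(t),\qquad t\to0^+ .
$$
Since $q_{\tilde\phi}(u,u)=0$, this proves (\ref{dq}). \hfill $\Box$

\end{document}
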